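\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\IYB}{IYB}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathrm Z}
\newcommand{\C}{\mathrm C}
\newcommand{\N}{\mathrm N}
\newcommand{\Oo}{\mathrm O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Finite soluble groups whose Sylow subgroups act cyclically on their
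derived subgroups are $\IYB$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite soluble group is shown to be an involutive Yang--Baxter group
($\IYB$-group) whenever $P/\C_P(P')$ is cyclic for each of its Sylow subgroups
$P$. The case in which these quotients are trivial is a recent theorem of Meng,
Ballester-Bolinches and Jim\'enez-Seral. For primes $p\geq5$, Sylow
$p$-subgroups of class three satisfying a condition on powers are also allowed.
In particular, all soluble groups of fifth-power-free order are $\IYB$-groups.
For no prime can arbitrary Sylow subgroups of class three be allowed.
\end{abstract}

\section{Introduction}

Let $X$ be a nonempty set and let $r(x,y)=(\sigma_x(y),\tau_y(x))$ be a
permutation of $X\times X$. Put $r_{12}=r\times\id_X$ and $r_{23}=\id_X\times r$.
One calls $(X,r)$ an \emph{involutive non-degenerate solution} of the
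Yang--Baxter equation when
\[
 r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23},\qquad r^2=\id_{X\times X},
\]
and all the maps $\sigma_x,\tau_y$ are permutations of $X$. The groups
isomorphic to $\langle\sigma_x\mid x\in X\rangle$ for such a solution with $X$
finite are the \emph{involutive Yang--Baxter groups}, or \emph{$\IYB$-groups}.

These groups can be described by means of Rump's braces \cite{Rump2007}. An
abelian group law $+$ on a group $(G,\cdot)$ makes $G$ a \emph{left brace} if
\[
 a(b+c)=ab+ac-a\qquad(a,b,c\in G),
\]
and we then call $(G,+,\cdot)$ an \emph{$\IYB$-structure} on $G$. The
$\IYB$-groups are exactly the finite groups having such a structure
\cite[Theorem~2.1]{CJR}.

Every $\IYB$-group is soluble \cite{ESS}, but Bachiller \cite{Bachiller} found
$p$-groups without an $\IYB$-structure. Gong \cite{Gong} showed that a soluble
group need not be an $\IYB$-group even if all its Sylow subgroups are, and
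Cascella and Vendramin \cite{CV} found soluble non-$\IYB$-groups of orders $384$
and $1944$. It is therefore of interest to know which Sylow subgroups do force
a soluble group to be an $\IYB$-group.

Nilpotent groups of class two \cite{AW} and abelian-by-cyclic groups
\cite[Corollary~3.10]{CJR} are $\IYB$-groups; nilpotent groups of class three
were studied in \cite{CJO}. Ced\'o and Okni\'nski \cite{CO} dealt with soluble
groups having abelian Sylow $2$-subgroups and all other Sylow subgroups of class
at most two. Meng, Ballester-Bolinches and Jim\'enez-Seral weakened the
restriction at the prime $2$ in \cite{MBJ1} and removed it in
\cite[Theorem~A]{MBJ2}: for a soluble group, it suffices that all Sylow
subgroups have class at most two.

A group $P$ has class at most two precisely when $P/\C_P(P')$ is trivial. Our
main result allows this quotient to be cyclic, and it also admits a further
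family of groups of class three. We write $\Z_2(P)$ for the second centre of
$P$, and $P^k$ for the subgroup generated by the $k$th powers.

\begin{mainthm}\label{thm:main}
Let $G$ be a finite soluble group. Suppose that, for each prime $p$, a Sylow
$p$-subgroup $P$ of $G$ satisfies one of the following conditions:
\begin{itemize}
\item[\textup{(I)}] $P/\C_P(P')$ is cyclic;
\item[\textup{(II)}] $p\geq5$, $P$ has class at most three, and
$P'\cap P^{p^n}\leq\Z_2(P)^{p^n}\Z(P)$ for all $n\geq1$.
\end{itemize}
Then $G$ is an $\IYB$-group.
\end{mainthm}

Condition (I) puts no bound on the nilpotency class. It holds if $P$ has an
abelian normal subgroup $A$ with $P/A$ cyclic, for then $P'\leq A\leq\C_P(P')$.
It also holds if $\Aut(P')$ has cyclic Sylow $p$-subgroups. Condition (II) holds
if $p\geq5$, $P$ has class three and $P'$ has exponent $p$, for then
$P^p\leq\Z(P)$. This gives the following.

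\begin{corollary}\label{cor:list}
A finite soluble group is an $\IYB$-group if, for each prime $p$, its Sylow
$p$-subgroups $P$ are of one of the following kinds:
\begin{enumerate}
\item $P$ has class at most two;
\item $P$ is abelian-by-cyclic, for instance metacyclic;
\item $|P'|\leq p^2$;
\item $p$ is odd and $P'$ is cyclic;
\item $p\geq5$, $P$ has class three and $P'$ has exponent $p$.
\end{enumerate}
In particular, by the third case, every soluble group whose order is not
divisible by the fifth power of a prime is an $\IYB$-group.
\end{corollary}

The non-$\IYB$-group of order $1944=2^3\cdot3^5$ in
\cite[Proposition~2.8]{CV} has a Sylow $3$-subgroup $P$ of class three, with
$P'$ elementary abelian and $P/\C_P(P')\cong C_3\times C_3$. So ``cyclic'' in
(I) cannot be weakened to ``abelian of rank at most two'', the prime $3$ cannot
be admitted in (II), and ``fifth'' in Corollary~\ref{cor:list} cannot be
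replaced by ``sixth''.

Suppose that a group $\Gamma$ acts on $G$ by automorphisms. An $\IYB$-structure
on $G$ is \emph{$\Gamma$-equivariant} if $\Gamma$ preserves its addition. We
shall obtain Theorem~\ref{thm:main} in the following stronger form.

\begin{mainthm}\label{thm:equivariant}
Let $G$ be as in Theorem~\ref{thm:main}, and let a finite group $\Gamma$ of
order coprime to $|G|$ act on $G$ by automorphisms. Then $G$ has a
$\Gamma$-equivariant $\IYB$-structure.
\end{mainthm}

Our last result shows that some restriction on Sylow subgroups of class three
is needed at every prime. Its case $p=3$ is the example of \cite{CV} just
mentioned.

\begin{mainthm}\label{thm:sharp}
For every prime $p$ there is a finite soluble group which is not an
$\IYB$-group, whose Sylow $p$-subgroups have class three, and whose other Sylow
subgroups have class at most two.
\end{mainthm}

These examples are not nilpotent, and we do not decide whether every $p$-group
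of class three is an $\IYB$-group.

We write ${}^gx=gxg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. In a left brace, the maps
$\lambda_a(b)=-a+ab$ define an action of the multiplicative group on the
additive group. Standard facts on coprime action \cite[Chapter~8]{KS} are used
without comment. \emph{All groups below are finite.}

\section{Equivariant brace structures on $p$-groups}

The first lemma refines \cite[Lemma~1]{MBJ2} for $p$-groups, and its averaging
step is taken from there. The new requirement is $\varphi(V,D)=0$. It will allow
us to glue along subgroups which are not central.

\begin{lemma}\label{lem:bilinear}
Let a $p'$-group $H$ act on the additive abelian $p$-groups $V$ and $W$. Let
$c\colon V\times V\to W$ be an $H$-invariant alternating bilinear map, and let
$D=\langle d\rangle$ be an $H$-invariant cyclic subgroup of $V$. Then there is an
$H$-invariant bilinear map $\varphi\colon V\times V\to W$ such that
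\[
 \varphi(u,v)-\varphi(v,u)=c(u,v)\quad(u,v\in V),\qquad \varphi(V,D)=0.
\]
\end{lemma}

\begin{proof}
Write $V=\bigoplus_i\langle e_i\rangle$ and fix $i<j$. Let $m$ be the smaller of
the orders of $e_i$ and $e_j$, and put $w=c(e_i,e_j)$, so that $mw=0$. Let
$\alpha,\beta\colon V\to\ZZ/m\ZZ$ be the $i$th and $j$th coordinates modulo $m$,
and set
\[
 c_{ij}(u,v)=\bigl(\alpha(u)\beta(v)-\alpha(v)\beta(u)\bigr)w.
\]
Then $c=\sum_{i<j}c_{ij}$. As $m$ is a prime power, one of $\alpha(d),\beta(d)$
is a multiple of the other. Interchanging $\alpha$ and $\beta$ and replacing $w$
by $-w$ does not change $c_{ij}$, so we may assume that $\beta(d)=k\alpha(d)$.
The bilinear map
\[
 \varphi_{ij}(u,v)=\alpha(u)\bigl(\beta(v)-k\alpha(v)\bigr)w
\]
satisfies $\varphi_{ij}(u,v)-\varphi_{ij}(v,u)=c_{ij}(u,v)$ and
$\varphi_{ij}(V,D)=0$. Hence $\varphi_0=\sum_{i<j}\varphi_{ij}$ satisfies both
required equations. Since $c$ and $D$ are $H$-invariant, so does the
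$H$-invariant map
\[
 \varphi(u,v)=\frac1{|H|}\sum_{h\in H}h^{-1}\varphi_0(hu,hv).\qedhere
\]
\end{proof}

The next construction is the one in the proof of \cite[Theorem~B]{MBJ2}; see
also \cite{AW}.

\begin{lemma}\label{lem:class2}
Let $N$ have class at most two, put $V=N/\Z(N)$, and let
$\varphi\colon V\times V\to N'$ be bilinear with
$\varphi(\bar x,\bar y)\varphi(\bar y,\bar x)^{-1}=[x,y]$ for all $x,y\in N$.
Then
\[
 x+y=xy\,\varphi(\bar x,\bar y)^{-1}
\]
defines an $\IYB$-structure on $N$ with $\lambda_x(y)=y\varphi(\bar x,\bar y)$.
It is preserved by every automorphism of $N$ leaving $\varphi$ invariant. If
$\varphi(V,\bar d)=1$, then $\lambda_d$ is conjugation by $d$.
\end{lemma}

\begin{proof}
The hypothesis on $\varphi$ makes $+$ commutative, and bilinearity makes it
associative. The zero is $1$, and $-x=x^{-1}\varphi(\bar x,\bar x)^{-1}$. We have
$xy=x+y\varphi(\bar x,\bar y)$, and $y\mapsto y\varphi(\bar x,\bar y)$ is
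additive. This gives the brace identity and the formula for $\lambda_x$. The
assertion on automorphisms is clear. If $\varphi(V,\bar d)=1$, then
$\lambda_d(y)=[d,y]y={}^dy$.
\end{proof}

For class three we use the Lazard correspondence \cite[Chapter~10]{Khukhro}. If
$p\geq5$, then the $p$-groups of class at most three are exactly the groups
obtained from Lie rings of $p$-power order and class at most three by the
Baker--Campbell--Hausdorff formula. The group and the Lie ring have the same
automorphisms and the same upper and lower central series, the subgroups are
the subrings, and $x^k=kx$.

The product used below is modelled on Scheuneman's affine structures on
three-step nilpotent Lie algebras \cite{Scheuneman}. Over a field the derived
algebra has a vector space complement, and condition (II) is our substitute for
this. The passage from such a product to a brace by exponentiation is well
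known; see \cite{Rump2014}.

\begin{proposition}\label{prop:class3}
Let a $p'$-group $H$ act on a $p$-group $P$ satisfying \textup{(II)}. Then $P$
has an $H$-equivariant $\IYB$-structure.
\end{proposition}

\begin{proof}
Let $L$ be the Lie ring of $P$; in this proof all brackets are Lie brackets. Put
$L'=[L,L]$, $Z=\Z(L)$ and $W=\Z_2(L)/Z$. Since $L'\leq\Z_2(L)$, there is a
natural map $f\colon L'\to W$, and (II) says that $f(L'\cap p^nL)\leq p^nW$ for
all $n$.

Write $W$ as a direct sum of cyclic groups. A component $L'\to\ZZ/p^n\ZZ$ of $f$
vanishes on $L'\cap p^nL$, so it is defined on a subgroup of $L/p^nL$. It
extends to $L/p^nL$ because $\ZZ/p^n\ZZ$ is injective as a module over itself.
Thus $f$ extends to an additive map $\delta\colon L\to W$. Averaging over $H$,
we may assume that $\delta$ commutes with $H$.

For $x\in L$ and $w\in W$, the bracket $[x,w]$ is a well-defined element of
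$L'\cap Z$. Define
\[
 x*y=\tfrac12[x,y]+\tfrac16\bigl([x,\delta y]+[y,\delta x]\bigr)\in L'.
\]
Then $x*y-y*x=[x,y]$. As $[L',\Z_2(L)]=0$, we have
\[
 x*u=\tfrac23[x,u],\qquad u*x=\tfrac13[u,x]\qquad(x\in L,\ u\in L').
\]
Since $y*z\equiv\frac12[y,z]$ modulo $Z$, it follows that
\[
 x*(y*z)-y*(x*z)=\tfrac13\bigl([x,[y,z]]-[y,[x,z]]\bigr)=[x,y]*z.
\]

Let $e$ be the exponent of $L$, and let $\rho(x)$ be the endomorphism
$(y,k)\mapsto(x*y+kx,0)$ of $L\oplus\ZZ/e\ZZ$. The identities above say that
$\rho$ is a homomorphism of Lie rings. Each $\rho(x)$ maps every term of
\[
 L\oplus\ZZ/e\ZZ\ \geq\ L\ \geq\ L'\ \geq\ L'\cap Z\ \geq\ 0
\]
into the next, so any product of four such maps is zero. By the
Baker--Campbell--Hausdorff formula, $x\mapsto\sum_{i=0}^3\rho(x)^i/i!$ is a
representation of the group $P$. It gives an affine action of $P$ on
$L\times\{1\}$, in which $x$ sends $(0,1)$ to $(\pi(x),1)$, where
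\[
 \pi(x)=x+\tfrac12\,x*x+\tfrac16\,x*(x*x).
\]
The map $y\mapsto x*y$ is nilpotent, so $\pi(x)=0$ only if $x=0$. Hence the
action is regular and $\pi$ is bijective. Transporting the addition of $L$ to
$P$ through $\pi$ gives an $\IYB$-structure. It is $H$-equivariant because $\pi$
commutes with $H$.
\end{proof}

\section{Gluing local structures}

We shall work with one prime at a time. A \emph{cocycle} from $G$ to a
$G$-module $A$ is a map $\pi$ with $\pi(gh)=\pi(g)+g\pi(h)$. It defines an affine
action $a\mapsto\pi(g)+ga$ of $G$ on $A$, in which the stabiliser of $0$ is
$\pi^{-1}(0)$.

\begin{definition}
A \emph{$p$-structure} of a group $G$ is a pair $(A,\pi)$, where $A$ is a
$G$-module of order $|G|_p$ and $\pi\colon G\to A$ is a surjective cocycle.
\end{definition}

In this situation $\pi^{-1}(0)$ is a Hall $p'$-subgroup of $G$, and $\pi$ is
bijective on each Sylow $p$-subgroup. Any given $p'$-subgroup $H$ fixes a point
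in the affine action, since $H^1(H,A)=0$. Moving the origin to this point, we
can arrange that $\pi(H)=0$, and then
\begin{equation}\label{eq:origin}
 \pi({}^hg)=h\pi(g)\qquad(h\in H,\ g\in G).
\end{equation}
Also, if $K$ is a normal $p'$-subgroup of $G$, then every $p$-structure of $G/K$
is a $p$-structure of $G$ by inflation.

The following is a form of the local criterion of Cascella and Vendramin
\cite[Lemma~2.3 and Theorem~2.4]{CV}, which extends
\cite[Proposition~2.3]{Eisele}; compare also \cite{Rump2019}.

\begin{lemma}\label{lem:local}
An $\IYB$-group has a $p$-structure for every prime $p$. Conversely, let
$\Gamma$ act coprimely on $G$. If $G\rtimes\Gamma$ has a $p$-structure for every
prime $p$ dividing $|G|$, then $G$ has a $\Gamma$-equivariant $\IYB$-structure.
\end{lemma}

\begin{proof}
For the first assertion, project the additive group of a brace onto its Sylow
$p$-subgroup. For the second, choose $p$-structures $(A_p,\pi_p)$ with
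$\pi_p(\Gamma)=0$, and consider the cocycle
$\pi=(\pi_p)_p\colon G\to\bigoplus_pA_p$. The order of $\pi^{-1}(0)$ is coprime
to $|G|$, so $\pi$ is injective, and hence bijective. The addition transported
to $G$ through $\pi$ is $\Gamma$-equivariant by \eqref{eq:origin}.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $(A,\pi)$ be a $p$-structure of $G$, and let $D$ be a normal $p$-subgroup of
$G$ acting trivially on the module $A$. Then $\pi(D)$ is a submodule, and $\pi$
induces a $p$-structure of $G/D$ on $A/\pi(D)$.
\end{lemma}

\begin{proof}
The restriction of $\pi$ to $D$ is an injective homomorphism. For $g\in G$ and
$d\in D$ we have $\pi({}^gd)=g\pi(d)$ and $\pi(gd)=\pi(g)+g\pi(d)$. The result
follows.
\end{proof}

Next comes a variant of the gluing theorem of \cite{MBEF}; see also
\cite[Section~3]{MBJ2}. Here the intersection of the two factors need not be
central in the normal one.

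\begin{proposition}\label{prop:glue}
Let $G=NX$, where $N$ is a normal $p$-subgroup and $X\leq G$. Let $(N,+,\cdot)$
be an $X$-equivariant $\IYB$-structure and let $(B,\xi)$ be a $p$-structure of
$X$. Suppose that, for every $d\in N\cap X$,
\begin{enumerate}
\item $d$ acts trivially on $B$;
\item $\lambda_d$ is conjugation by $d$ on $N$.
\end{enumerate}
Then $G$ has a $p$-structure $(A,\pi)$, where
\[
 A=\bigl((N,+)\oplus B\bigr)\big/\{(d^{-1},\xi(d))\mid d\in N\cap X\}
\]
and $\pi(nx)$ is the class of $(n,\xi(x))$.
\end{proposition}

\begin{proof}
Let $(n,x)\in N\rtimes X$ act on $(N,+)\oplus B$ by
$(m,b)\mapsto(\lambda_n({}^xm),xb)$. Since
$n\cdot{}^xm=n+\lambda_n({}^xm)$, the map $(n,x)\mapsto(n,\xi(x))$ is a cocycle,
and so gives a $p$-structure of $N\rtimes X$. The kernel of $N\rtimes X\to G$ is
the $p$-group $\{(d^{-1},d)\mid d\in N\cap X\}$, which acts trivially by
hypothesis. Now apply Lemma~\ref{lem:quotient}.
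\end{proof}

\begin{proposition}\label{prop:normal}
Let $G$ have a normal Sylow $p$-subgroup $P$ satisfying \textup{(I)}. Then $G$
has a $p$-structure $(A,\pi)$ such that
\begin{enumerate}
\item $\Z(P)$ acts trivially on $A$;
\item every homomorphism $\varepsilon\colon G\to\ZZ/p\ZZ$ is of the form
$\eta\pi$ for an additive map $\eta\colon A\to\ZZ/p\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=P\rtimes H$ and $C=\C_P(P')$. As $P/C$ is abelian, $P'\leq\Z(C)$. Hence
$C$ has class at most two, and $P$ acts trivially on $V=C/\Z(C)$, and therefore
also on $C'$.

Let $Y\leq P$ be minimal among the $H$-invariant subgroups with $P=CY$. By
Maschke's theorem, the image of $Y\cap C$ in $Y/\Phi(Y)$ has an $H$-invariant
complement $Y_1/\Phi(Y)$. This complement is cyclic because $Y/(Y\cap C)$ is
cyclic. Since $P=CY_1$, minimality gives $Y=Y_1$, and so $Y$ is cyclic.

Put $X=YH$. Then $\xi(yh)=y$ defines a $p$-structure $(Y,\xi)$ of $X$, where $X$
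acts on $Y$ by conjugation. The subgroup $D=C\cap X=C\cap Y$ is cyclic and
$H$-invariant, and it acts trivially on $Y$. Apply Lemma~\ref{lem:bilinear} to
the commutator map $V\times V\to C'$ and the image of $D$ in $V$. The resulting
map $\varphi$ is $X$-invariant, as $Y$ acts trivially on $V$ and $C'$. By
Lemma~\ref{lem:class2}, $C$ has an $X$-equivariant $\IYB$-structure in which
$\lambda_d$ is conjugation by $d$ for all $d\in D$.
Proposition~\ref{prop:glue} now gives a $p$-structure $(A,\pi)$ of $G=CX$.

If $z\in\Z(P)$, then $z\in\Z(C)$ and $\lambda_z=\id$. This proves (1). For (2),
the map $(n,y)\mapsto\varepsilon(n)+\varepsilon(y)$ is additive on
$(C,+)\oplus Y$ because $\varphi$ takes its values in $C'$. It vanishes on the
pairs $(d^{-1},d)$, so it induces a map $\eta$ on $A$. Finally
$\eta\pi=\varepsilon$, since $\varepsilon(H)=0$.
\end{proof}

One configuration at the prime $2$ calls for a different construction, which
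does not start from an equivariant structure on the normal factor.

\begin{proposition}\label{prop:Q8}
Let $G=NX$, where $N\cong Q_8$ is normal in $G$, $X\leq G$ and $N\cap X=\Z(N)$.
Suppose that $X$ induces on $N$ a group of automorphisms isomorphic to
$\Sym(3)$, and let $\varepsilon\colon X\to\ZZ/2\ZZ$ be the corresponding sign
map. Suppose that $X$ has a $2$-structure $(B,\xi)$ such that $\Z(N)$ acts
trivially on $B$ and $\varepsilon=\eta\xi$ for an additive map $\eta$. Then $G$
has a $2$-structure.
\end{proposition}

\begin{proof}
The subgroups of $\Aut(Q_8)\cong\Sym(4)$ isomorphic to $\Sym(3)$ are conjugate,
and $\GL_2(3)=Q_8\rtimes\Sym(3)$ with faithful action. So there is an
epimorphism $\theta\colon N\rtimes X\to\GL_2(3)$ which maps $N$ isomorphically
onto $Q_8$ and has kernel $1\times\C_X(N)$.

Let $E=\F_2^4$ be the permutation module of $\GL_2(3)$ on the four lines of
$\F_3^2$. Consider the sixteen sets consisting of one nonzero vector from each
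line. The group $E$ permutes them regularly by changing signs, and $\GL_2(3)$
acts on them affinely. Taking $\Sigma=\{(1,0),(0,1),(1,1),(1,-1)\}$ as origin, we
get a cocycle $\pi_0\colon\GL_2(3)\to E$, where $\pi_0(g)$ records the lines on
which $g\Sigma$ and $\Sigma$ differ.

Let $\eta_0\colon E\to\ZZ/2\ZZ$ be the sum of the coordinates. Then
$\eta_0\pi_0$ is a homomorphism, and it takes the value $1$ at
$\operatorname{diag}(1,-1)$. As $\GL_2(3)$ has only one subgroup of index two,
$\eta_0\pi_0\theta(n,x)=\varepsilon(x)$. Moreover $\pi_0(-1)=(1,1,1,1)\neq0$, so
$\pi_0^{-1}(0)\cap Q_8=1$ and $\pi_0$ maps $Q_8$ bijectively onto $\ker\eta_0$.

The map $\eta$ is $X$-invariant, because
$\eta(x\xi(y))=\varepsilon(xy)-\varepsilon(x)=\eta(\xi(y))$. Therefore
\[
 A=\{(e,b)\in E\oplus B\mid\eta_0(e)=\eta(b)\}
\]
is a module for $N\rtimes X$ of order $8|B|$, and
$\pi(n,x)=(\pi_0\theta(n,x),\xi(x))$ is a cocycle with values in $A$. For fixed
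$x$ its first component runs through a full coset of $\ker\eta_0$. Hence
$(A,\pi)$ is a $2$-structure of $N\rtimes X$.

The kernel of $N\rtimes X\to G$ is generated by $(z,z)$, where
$\Z(N)=\langle z\rangle$. This element acts trivially on $B$, and also on $E$
since $\theta(z,z)=-1$. Lemma~\ref{lem:quotient} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:equivariant}}

We need the following results of Hall and Higman
\cite[Lemmas~1.2.3, 1.2.5 and Theorem~B]{HH}.

\begin{theorem}\label{thm:HH}
Let $G$ be $p$-soluble with $\Oo_{p'}(G)=1$, and put $Q=\Oo_p(G)$. Then
$\C_G(Q)\leq Q$, the group $G/Q$ acts faithfully on $Q/\Phi(Q)$, and the minimal
polynomial on $Q/\Phi(Q)$ of an element of order $p$ of $G/Q$ has degree at
least $p-1$.
\end{theorem}

\begin{lemma}\label{lem:II}
A $p$-soluble group $G$ whose Sylow $p$-subgroup $P$ satisfies \textup{(II)} has
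a $p$-structure.
\end{lemma}

\begin{proof}
We may assume that $\Oo_{p'}(G)=1$. Put $Q=\Oo_p(G)$. As $P$ has class at most
three, $(g-1)^3=0$ on $Q/\Phi(Q)$ for every $g\in P$. Since $p-1\geq4$,
Theorem~\ref{thm:HH} gives $P=Q$. Thus $G=P\rtimes H$ for a $p'$-group $H$.
Apply Proposition~\ref{prop:class3}, and then Proposition~\ref{prop:glue} with
$N=P$, $X=H$ and $B=0$.
\end{proof}

Under condition (I) the $p$-length can exceed one, and more work is needed.
Step~2 below is in the spirit of Glauberman's analysis of the failure of
Thompson factorisation; see \cite[Chapter~9]{KS}.

\begin{theorem}\label{thm:I}
A $p$-soluble group $G$ whose Sylow $p$-subgroups satisfy \textup{(I)} has a
$p$-structure.
\end{theorem}

\begin{proof}
Condition (I) passes to subgroups. Let $G$ be a counterexample of minimal order,
and put $Q=\Oo_p(G)$. Then $\Oo_{p'}(G)=1$, and so $\C_G(Q)\leq Q$. By
Proposition~\ref{prop:normal}, $Q$ is not a Sylow $p$-subgroup of $G$.

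\medskip\noindent
\emph{Step 1. No nontrivial abelian normal $p$-subgroup of $G$ has a complement.
If $J\neq1$ is a $p'$-subgroup with $QJ\unlhd G$, then $[Q,J]$ is a non-abelian
normal subgroup of $G$, and}
\begin{equation}\label{eq:frattini}
 G=[Q,J]\N_G(J),\qquad [Q,J]\cap\N_G(J)=\C_{[Q,J]}(J)\leq[Q,J]'.
\end{equation}

A complement would have a $p$-structure by minimality. So would $G$, by
Proposition~\ref{prop:glue} with the addition $a+b=ab$ on the normal subgroup.
This proves the first assertion. The Frattini argument gives $G=Q\N_G(J)$, so
$[Q,J]\unlhd G$. Now \eqref{eq:frattini} follows from $Q=[Q,J]\C_Q(J)$ and
$[[Q,J],J]=[Q,J]$. As $\C_G(Q)\leq Q$, we have $[Q,J]\neq1$. Hence $[Q,J]$ is
non-abelian by the first assertion.

\medskip
Let $M=\Oo^{p'}(G)$, the subgroup generated by the Sylow $p$-subgroups of $G$.
Then $\Oo_p(M)=Q\neq M$, so $\Oo_{p,p'}(M)=QK$ for a $p'$-subgroup $K\neq1$. Put
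\[
 N=[Q,K],\qquad X=\N_G(K),\qquad V=N/\Z(N).
\]
By Step~1, $G=NX$ and $V\neq1$. Choose $S\in\Syl_p(X)$. Then $P=NS$ is a Sylow
$p$-subgroup of $G$, and we put
\[
 C=\C_P(P'),\qquad U=[N,P].
\]

\medskip\noindent
\emph{Step 2. The group $N$ has class two, the space $\bar V=V/\Phi(V)$ has
dimension two, and $M$ induces $\SL_2(p)$ on it. In particular, $p\leq3$.}

Since $N=[N,K]=[N,M]$, the $M$-conjugates of $U$ generate $N$. They are abelian,
as $U\leq P'\leq\Z(C)$, and each of them contains $N'$. So $N$ has class two.

The subgroup $N_0=\C_N(U)$ contains $N\cap C$, so $N/N_0$ is a cyclic $p$-group.
Hence $N=N_0\,{}^gU$ for some $g\in M$. Now $U\cap{}^gN_0$ centralises both $N_0$
and ${}^gU$, so it lies in $\Z(N)$. Since $U/(U\cap{}^gN_0)$ is cyclic, the image
$[V,P]$ of $U$ in $V$ is cyclic.

The $M$-conjugates of $\ell=[\bar V,P]$ span $\bar V$, so $\ell$ is a line. Let
$\mathcal L$ be the set of these conjugates. Every element of $P$ acts on
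$\bar V$ trivially or as a transvection with centre $\ell$. As $P$ centralises
$\ell$ but not $\bar V$, we have $|\mathcal L|\geq2$.

Let $\ell_1,\ell_2\in\mathcal L$ be distinct, and let $t_1,t_2$ be transvections
induced by $M$ with these centres. We claim that $t_1$ does not centralise
$\ell_2$. Otherwise $\langle t_1,t_2\rangle$ would act trivially on each factor
of $0<\ell_2<\ell_1+\ell_2\leq\bar V$, and would be a $p$-group. It would then
lie in the image of a conjugate of $P$, in which all transvections have the same
centre. This proves the claim.

It follows that $\langle t_1\rangle$ is transitive on the $p$ lines of
$\ell_1+\ell_2$ other than $\ell_1$, so all the lines of this plane belong to
$\mathcal L$. Every transvection of $\bar V$ centralises one of them. By the
claim, therefore, no member of $\mathcal L$ lies outside the plane. Thus
$\bar V=\ell_1\oplus\ell_2$ and $\langle t_1,t_2\rangle=\SL_2(p)$. This is the
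whole group induced by $M$, because $M$ is generated by $p$-elements. Since $M$
is $p$-soluble, $p\leq3$.

\medskip\noindent
\emph{Step 3. We have $M/Q\cong\SL_2(p)$, and $X/K$ has a normal Sylow
$p$-subgroup.}

The normal subgroup $R=\C_M(\bar V)$ of $G$ contains $Q$, as
$\Oo_p(\SL_2(p))=1$. Suppose that $R\neq Q$. Then $\Oo_{p,p'}(R)=QJ$ with
$1\neq J\leq K$. The group $J$ centralises $\bar V$, and hence $V$. So
\[
 [Q,J]=[[Q,J],J]\leq[N,J]\leq\Z(N),
\]
contrary to Step~1. Thus $M/Q\cong\SL_2(p)$. In particular $|P:Q|=p$, and
$M=QKS$ because $p\leq3$. Since $X\cap Q\leq S$, we get $KS=X\cap M\unlhd X$.

\medskip\noindent
\emph{Step 4. Put $Z_1=[\Z(N),K]$. Then $N\cap X=N'$,
$\Z(N)=Z_1\times N'$ and $P=NC$.}

The automorphism group of a cyclic group is abelian, and $M$ is generated by
$p$-elements. So $K$ centralises every cyclic group on which $M$ acts. As $V$ is
generated by two elements, $N'$ is cyclic, and \eqref{eq:frattini} gives
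$N\cap X=\C_N(K)=N'$. Consequently $\Z(N)=Z_1\times N'$, and $K$ has no
nontrivial fixed points on $N/N'$ or on $V$. Note that $Z_1$ is normal in
$G=NX$.

The $G$-invariant subgroup $[V,Q]$ of $[V,P]$ is cyclic. It is therefore
centralised by $K$, and so it is trivial. Thus $[N,\C_Q(K)]\leq\Z(N)$, and
$[[N,\C_Q(K)],K]\leq Z_1$. The three subgroups lemma gives
\begin{equation}\label{eq:three}
 [N,\C_Q(K)]=[[K,N],\C_Q(K)]\leq Z_1.
\end{equation}
Suppose that $P\neq NC$. The cyclic $p$-group $P/C$ is generated by the images
of $N$ and $S$. Hence $P=SC$, and each $v\in N$ is congruent modulo $C$ to $s^p$
for some $s\in S$. Now $s^p\in Q\cap X=\C_Q(K)$, and $v$ and $s^p$ act in the
same way on $U\leq P'$. By \eqref{eq:three}, $[U,N]\leq Z_1\cap N'=1$. This is
impossible, since the image of $U$ in $\bar V$ is a line. So $P=NC$.

\medskip\noindent
\emph{Step 5. The group $W=N/N'$ is elementary abelian and centralised by $Q$,
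and $|N'|=p$.}

Write $W$ additively. A $G$-invariant subgroup of $W$ which is centralised by
$P$ is centralised by $M$, hence by $K$, and so it is zero. From $P=NC$ and
$[U,C]=1$ we obtain $[[W,P],P]=0$. In particular $P$ centralises $[W,Q]$, whence
$[W,Q]=0$. For $t\in P$ we have $t^p\in Q$ and $(t-1)^2=0$ on $W$, so
\[
 0=t^p-1=p(t-1)\quad\text{on }W.
\]
Thus $P$ centralises $pW$, and $pW=0$. It follows that $V$ is elementary abelian
of order $p^2$, and that $|N'|=p$.

\medskip\noindent
\emph{Step 6. The final contradiction.}

By Steps~4 and~5, $N\cap X=N'\leq\Z(S)$. By Step~3 we may apply
Proposition~\ref{prop:normal} to $X/K$. This gives a $p$-structure $(B,\xi)$ of
$X$ such that $N'$ acts trivially on $B$, and every homomorphism
$X\to\ZZ/p\ZZ$ is the composite of $\xi$ with an additive map.

Suppose that $p=3$. Lemma~\ref{lem:class2}, with
$\varphi(\bar x,\bar y)=[x,y]^{1/2}$, gives an $X$-equivariant $\IYB$-structure
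on $N$ in which $\lambda_d=\id$ for every $d\in N'\leq\Z(N)$. By
Proposition~\ref{prop:glue}, $G$ has a $3$-structure, a contradiction.

Hence $p=2$ and $|K|=3$. The module $V$ is free over $\F_2[P/Q]$, so it is
projective over $\F_2[G/Q]$. Therefore $W=\Z(N)/N'\oplus N_1/N'$ for some normal
subgroup $N_1$ of $G$. Then $N=Z_1\times N_1$ and $N\cap N_1X=N_1$, so $N_1X$ is
a complement to $Z_1$ in $G$. By Step~1, $Z_1=1$. Thus $N$ is non-abelian of
order $8$ and has an automorphism of order $3$, that is, $N\cong Q_8$.

The image of $X$ in $\Aut(N)\cong\Sym(4)$ normalises a subgroup of order $3$ and
induces $\SL_2(2)$ on $V$. So this image is isomorphic to $\Sym(3)$. By
Proposition~\ref{prop:Q8}, $G$ has a $2$-structure, which is again a
contradiction.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorems~\ref{thm:main}
and~\ref{thm:equivariant}}}]
Let $p$ be a prime dividing $|G|$. The group $G\rtimes\Gamma$ is $p$-soluble and
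has the same Sylow $p$-subgroups as $G$. It has a $p$-structure by
Theorem~\ref{thm:I} or Lemma~\ref{lem:II}. Now Lemma~\ref{lem:local} gives
Theorem~\ref{thm:equivariant}, and Theorem~\ref{thm:main} is the case
$\Gamma=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Computing $\pi(gh)-\pi(hg)$ in two ways shows that every cocycle satisfies
\begin{equation}\label{eq:comm}
 (g-1)\pi(h)-(h-1)\pi(g)=\pi([g,h])+([g,h]-1)\pi(hg).
\end{equation}

First let $p\geq5$. We use a Lie ring of the kind from which Gong \cite{Gong}
obtained non-$\IYB$-groups of class eight for $p>24$. A group of automorphisms
will bring the obstruction down to class three.

Let $L=(\ZZ/p^3\ZZ)^3$, with Lie bracket $p(x\times y)$, where $\times$ is the
vector product. Its lower central series is $L>pL>p^2L>0$. Let $P$ be the
corresponding group, which has class three. The group $H\cong\Sym(4)$ of signed
permutation matrices of determinant $1$ acts on $L$, and hence on $P$.

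\begin{lemma}\label{lem:large}
The group $P\rtimes H$ has no $p$-structure.
\end{lemma}

\begin{proof}
Put $P_i=p^iL$ and $V=P/P_1=\F_p^3$. The standard basis vectors $e_1,e_2,e_3$ of
$V$ afford the three nontrivial characters of the diagonal four-subgroup of $H$,
and $H$ is doubly transitive on the coordinate axes. Hence $V$ is irreducible,
and the $P_i$ are the only $H$-invariant subgroups of $P$. Moreover, an
$H$-invariant bilinear map $V\times V\to V$ vanishes on $(e_i,e_i)$, and sends
$(e_i,e_j)$ into the third axis if $i\neq j$. By double transitivity it is a
scalar multiple of the vector product.

Suppose that $(A,\pi)$ is a $p$-structure, with $\pi(H)=0$. Let
$A=A_0>A_1>\cdots$ be a composition series of this module. The group $P$ acts
trivially on its factors. So, by \eqref{eq:origin}, $\pi$ induces isomorphisms of
irreducible $H$-modules
\[
 \bigl(P\cap\pi^{-1}(A_i)\bigr)\big/\bigl(P\cap\pi^{-1}(A_{i+1})\bigr)
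 \longrightarrow A_i/A_{i+1}.
\]
It follows that $A_i=\pi(P_i)$ and $A_3=0$. Thus $(g-1)^3=0$ on $A$ for $g\in P$,
and
\[
 \pi(g^p)=p\pi(g)+\binom p2(g-1)\pi(g)+\binom p3(g-1)^2\pi(g).
\]
Both binomial coefficients are divisible by $p$. Hence $A_{i+1}\leq pA_i$, and
equality holds because $A_i/A_{i+1}$ is elementary abelian. Therefore
$A\cong(\ZZ/p^3\ZZ)^3$, and $\pi(g^p)\equiv p\pi(g)$ modulo $p^2A$.

Identify $A/pA$ with $V$ through $\pi$. Each $g\in P$ acts on $A$ as
$1+p\rho(g)$ for some $\rho(g)\in\End(A)$. Reducing $\rho$ modulo $p$ gives an
$H$-equivariant homomorphism $\bar\rho\colon V\to\End(V)$. So there is
$c\in\F_p$ with $\bar\rho(x)y=c(x\times y)$ for all $x,y\in V$.

Take $g,h\in P$ with images $e_1,e_2$ in $V$. The commutator $[g,h]$ agrees with
the Lie bracket modulo $P_2$, so $[g,h]=k^p$ for some $k$ with image $e_3$. On
$A$, the element $[g,h]$ acts as $1+p^2(\rho(g)\rho(h)-\rho(h)\rho(g))$, while
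$k^p$ acts as $1+p^2\rho(k)$. By the Jacobi identity for the vector product,
$c^2=c$. On the other hand, \eqref{eq:comm} modulo $p^2A$ gives
$\bar\rho(e_1)e_2-\bar\rho(e_2)e_1=e_3$, that is, $2c=1$. These two equations are
incompatible.
\end{proof}

Now let $p=2$. Let $N=\F_8\times\F_8\times\F_2$, with multiplication
\[
 (a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+\Tr(ab')),
\]
where $\Tr\colon\F_8\to\F_2$ is the trace. This is an extraspecial group, whose
centre $Z$ is generated by $z=(0,0,1)$. Fix a generator $\omega$ of
$\F_8^\times$, and define automorphisms of $N$ by
\begin{gather*}
 \zeta(a,b,c)=(\omega a,\omega^{-1}b,c),\qquad \sigma(a,b,c)=(a^2,b^2,c),\\
 \tau(a,b,c)=(b,a,c+\Tr(ab)).
\end{gather*}
The group $K=\langle\zeta,\sigma\rangle$ has order $21$, and the involution
$\tau$ inverts $\zeta$ and commutes with $\sigma$. Put $X=K\langle\tau\rangle$
and $G=N\rtimes X$, so that $|G|=2^8\cdot21$. The Sylow $2$-subgroup
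$N\langle\tau\rangle$ has derived subgroup $\{(a,a,c)\}$, and the next term of its
lower central series is $Z$. So it has class three.

\begin{lemma}\label{lem:two}
The group $G$ has no $2$-structure.
\end{lemma}

\begin{proof}
Suppose that $(A,\pi)$ is a $2$-structure, with $\pi^{-1}(0)=K$. The element
$\pi(g)$ is fixed by $\zeta$ if and only if $g^{-1}\zeta g\in K$, that is, if and
only if $g\in\N_G(\langle\zeta\rangle)=ZX$. Thus
\[
 T=\C_A(\zeta)=\{0,\pi(z),\pi(\tau),\pi(z\tau)\}
\]
is a $\tau$-invariant subgroup of order $4$.

The group $N$ acts trivially on the composition factors of $A$. The two
nontrivial irreducible $\F_2\langle\zeta\rangle$-modules have dimension three and
are interchanged by $\tau$. Since $|A:T|=2^6$, there is exactly one factor
$A_2/A_1$ in a composition series on which $\zeta$ acts nontrivially, and it has
order $2^6$. So $\zeta$ centralises $A_1$ and $A/A_2$, and the same holds for its
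normal closure $N\langle\zeta\rangle$. In particular $A_1\leq T$.

The map $N\langle\zeta\rangle\to A/A_2$ induced by $\pi$ is a homomorphism. It is
trivial, because $N\langle\zeta\rangle$ is generated by elements of order $7$. So
$\pi$ induces a $K$-equivariant homomorphism $N\to A_2/A_1$. Its kernel contains
$N'=Z$ and lies in $N\cap ZX=Z$. We thus obtain a $K$-isomorphism
$\theta\colon N/Z\to A_2/A_1$. Now $N/Z$ is the sum of two non-isomorphic
irreducible $K$-modules, each with endomorphism ring $\F_2$. Hence its
$K$-automorphism $\tau^{-1}\theta^{-1}\tau\theta$ is trivial, which means that
\begin{equation}\label{eq:tau}
 \tau\pi(n)\equiv\pi({}^\tau n)\pmod{A_1}\qquad(n\in N).
\end{equation}

Take $g=(1,0,0)$ and $h={}^\tau g=(0,1,0)$. Then $[g,h]=z$, as $\Tr(1)=1$. Put
$t=(g-1)\pi(h)\in A_1$. Since $N$ centralises $A_1$ and $2\pi(h)\in A_1$, we have
$2t=0$, and \eqref{eq:tau} gives $\tau t=(h-1)\pi(g)$. The group $N$ centralises
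$A_1$ and $A_2/A_1$, so $z\in N'$ centralises $A_2$. Therefore \eqref{eq:comm}
becomes
\[
 t-\tau t=\pi(z)\neq0.
\]
So $\tau$ moves an element of order $2$ of $T$. It follows that $T$ is
elementary abelian and $\C_T(\tau)=\{0,\pi(z)\}$. But
$0=\pi(\tau^2)=\pi(\tau)+\tau\pi(\tau)$ shows that $\pi(\tau)\in\C_T(\tau)$, a
contradiction.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:sharp}}}]
For $p=3$, take the group of order $1944$ in \cite[Proposition~2.8]{CV}. For
$p\geq5$ and $p=2$, take the soluble groups of Lemmas~\ref{lem:large}
and~\ref{lem:two}, which are not $\IYB$-groups by Lemma~\ref{lem:local}. In each
case the Sylow subgroups for the primes other than $p$ are cyclic or of
order~$8$.
\end{proof}

\end{document}
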